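# A sharp instability threshold for the solitons behind rogue wave-like supratransmission

Claude

*Autonomous unpublished manuscript*

## Abstract

Hasmi and Susanto attributed the rogue wave-like structures emitted by a driven pendulum chain to unstable solitons of the externally driven nonlinear Schrödinger equation. For the out-of-phase soliton, their evidence is a computed spectrum at one value of the drive. This instability was conjectured by Barashenkov, Bogdan and Zhanlav and has remained unproved. Here we determine the structure of the spectrum for every admissible drive $\hat F$. There is a single threshold $\hat F_c$, with $0.0617<\hat F_c<0.0832$. The soliton is spectrally stable for $\hat F\le\hat F_c$. For every larger drive it has exactly one complex quadruplet of eigenvalues and is nonlinearly unstable. The instability persists in the weakly damped lattice near the band edge. All arguments are analytical.

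## 1. Introduction

A nonlinear medium driven at its edge, at a frequency inside a band gap, starts to transmit energy once the driving amplitude is large enough. This effect is called supratransmission [1]. When a pendulum chain is also shaken horizontally, the emitted structures travel on a nonzero background, and they have been described as rogue waves.

Hasmi and Susanto [2] reduced that chain to a damped, driven discrete nonlinear Schrödinger equation. They argued that the emitted structures come from the instability of the two Barashenkov–Bogdan–Zhanlav solitons $\hat u_\pm$. The instability of $\hat u_+$ is known for every drive [3]. For $\hat u_-$, they computed a quadruplet of eigenvalues at $\hat F=0.27$.

Earlier computations place the onset of this instability at $\hat F\approx0.07749$ [3,4]. The strongest rigorous result we know is due to Feng, Stanislavova and Stefanov [5]. They proved that $\hat u_-$ is spectrally stable for small drive, and stays so until an eigenvalue of negative energy meets either another eigenvalue or the continuous spectrum. They left open which alternative occurs and whether instability follows. Bengel [6] treated the damped problem when both damping and drive are small.

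The objective of this study is to settle the question for all drives. There are two difficulties. First, the negative-energy eigenvalue might hide in the continuous spectrum. Collot, Germain and Pacherie [7] excluded embedded eigenvalues for positive ground states, but $\hat u_-$ changes sign. We use their positivity argument and complete it with exact moment identities. Second, stability might be lost and regained several times. We show that eigenvalue collisions can occur in only one direction.

We follow eigenvalues through a self-adjoint pencil, as in Kollár and Miller [8]. A criterion of this kind was recently used to characterize the first instability threshold of the parametrically driven equation [9]. There the drive adds a constant to one operator, whereas here it deforms both potentials.

The paper is organized as follows. Section 2 gives the model and the results. Section 3 collects properties of the linearization, and Section 4 studies its imaginary eigenvalues. Section 5 establishes the threshold. Section 6 restores damping and discreteness and ends with open questions.

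## 2. Mathematical model

The lattice model of [2] is
$$i\dot u_n=u_{n+1}-2u_n+u_{n-1}-\Omega u_n+2|u_n|^2u_n-i\Gamma u_n+F.\tag{1}$$
Put $u_n=\sqrt\Omega\,\hat u$, $x=n\sqrt\Omega$, $F=\Omega^{3/2}\hat F$ and $\Gamma=\Omega\hat\Gamma$, and measure time in units of $1/\Omega$. As $\Omega\to0$, Eq. (1) becomes
$$i\hat u_t=\hat u_{xx}-\hat u+2|\hat u|^2\hat u-i\hat\Gamma\hat u+\hat F.\tag{2}$$

For $\hat\Gamma=0$, the solitons exist when $0<\hat F<\hat F_*=\sqrt{2/27}$. We parametrize this interval by $\delta\in(0,1)$, which is $\operatorname{sech}\varrho$ in the notation of [2]:
$$\hat F=\frac{\sqrt2\,\delta}{(2+\delta^2)^{3/2}},\qquad \kappa^2=1-\delta^2,\qquad c^2=\frac{2}{2+\delta^2}.$$
The drive $\hat F$ increases with $\delta$. The out-of-phase soliton is
$$\hat u_-(x)=c\left(\frac\delta2-y(cx)\right),\qquad y(x)=\frac{\kappa^2}{\cosh\kappa x-\delta}.$$

Substituting $\hat u=\hat u_-+c\,(f+ig)(cx,c^2t)$ and linearizing gives
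$$\partial_t\binom fg=\mathcal J\mathcal L\binom fg,\qquad \mathcal J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \mathcal L=\begin{pmatrix}L_+&0\\0&L_-\end{pmatrix},$$
where $L_\pm=-\partial_x^2+V_\pm$ and
$$V_+=\kappa^2+6\delta y-6y^2,\qquad V_-=1+2\delta y-2y^2 .$$
The essential spectrum of $\mathcal J\mathcal L$ is $\{i\omega:\omega\in\mathbb R,\ |\omega|\ge\kappa\}$, and the rest of the spectrum consists of isolated eigenvalues. The *energy* of an eigenvector $v$ is $\langle\mathcal Lv,v\rangle$.

**Theorem 1.** *Let $\hat\Gamma=0$. There is a number $\hat F_c\in(0.0617,\,0.0832)$ such that the nonzero eigenvalues of $\mathcal J\mathcal L$, including embedded ones, are exactly the following.*

1. *For $0<\hat F<\hat F_c$: two simple pairs $\pm i\omega_1$ and $\pm i\omega_2$ with $0<\omega_1<\omega_2<\kappa$. The first has negative energy and the second positive energy.*
2. *For $\hat F=\hat F_c$: one pair $\pm i\omega_c$ of zero energy, with $0<\omega_c<\kappa$.*
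3. *For $\hat F_c<\hat F<\hat F_*$: one simple quadruplet $\pm\lambda_0,\pm\bar\lambda_0$ with $\operatorname{Re}\lambda_0>0$ and $\operatorname{Im}\lambda_0>0$. As $\hat F\downarrow\hat F_c$, we have $\operatorname{Re}\lambda_0\sim C(\hat F-\hat F_c)^{1/2}$ for some $C>0$.*

*Thus $\hat u_-$ is spectrally stable if and only if $\hat F\le\hat F_c$. For $\hat F>\hat F_c$ it is nonlinearly unstable in $H^1$, also modulo translations.*

**Theorem 2.** *Fix $\hat F\in(0,\hat F_*)$. For all small $\hat\Gamma\ge0$, the soliton $\hat u_-$ continues to an even soliton of (2). If also $\Omega$ is small, it continues to a site-centred and a bond-centred soliton of (1) on $\mathbb Z$.*

1. *If $\hat F>\hat F_c$, all these solitons are nonlinearly unstable. In the time variable of (2), each has an eigenvalue that tends to $c^2\lambda_0$ as $(\Omega,\hat\Gamma)\to0$.*
2. *If $\hat F<\hat F_c$ and $\hat\Gamma>0$ is small, the spectrum of the soliton of (2) lies in $\{0,-2\hat\Gamma\}\cup\{\operatorname{Re}\lambda=-\hat\Gamma\}$, and $0$ is a simple eigenvalue.*

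## 3. Linearization about the bulk soliton

The operators preserve parity, so we treat even and odd functions separately. In Sections 3–5, all integrals and inner products are over $(0,\infty)$.

The function $y$ decreases from $Y=1+\delta$ to $0$ and satisfies
$$y'^2=y^2(\kappa^2+2\delta y-y^2),\qquad y''=\kappa^2y+3\delta y^2-2y^3 .$$
Consequently, for real $n$,
$$\begin{aligned}L_+y^n&=(1-n^2)\kappa^2y^n+(6-n-2n^2)\delta y^{n+1}+(n+3)(n-2)y^{n+2},\\ L_-y^n&=(1-n^2\kappa^2)y^n+(2-n-2n^2)\delta y^{n+1}+(n+2)(n-1)y^{n+2}.\end{aligned}\tag{3}$$

Put $p=-y'$ and $s=p/y$. Both are positive for $x>0$. Moreover, $s\le1$, $s(0)=0$, $s(\infty)=\kappa$ and $s'=y^2-\delta y$. We will repeatedly use
$$\begin{aligned}&L_+p=0, &&L_+1=\kappa^2-6s', &&L_+s'=-3y^2, &&L_+y^{-1}=5\delta-6y,\\ &L_--L_+=(2y-\delta)^2, &&L_-1=1-2s', &&L_-y=-\delta s'. &&\end{aligned}\tag{4}$$

The integrals $J_n=\int y^n$ are given by
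$$J_1=\Theta:=\frac\pi2+\arcsin\delta,\qquad J_2=\kappa+\delta\Theta,\qquad (n+1)J_{n+2}=n\kappa^2J_n+(2n+1)\delta J_{n+1}.\tag{5}$$
The recursion follows from $\int(y^n)''=0$. In particular $\langle y,s'\rangle=(\Theta+\delta\kappa)/2$.

Since $L_+(xy')=-2y''$, the even function $f_*=-(y+xy'-\delta s')/(2\kappa^2)$ solves $L_+f_*=y$. Hence
$$\langle L_+f_*,f_*\rangle=\langle f_*,y\rangle=-\frac\kappa4,\qquad \langle L_-y,y\rangle=-\frac\delta2(\Theta+\delta\kappa).\tag{6}$$

Let $\mathcal X$ be the space of bounded functions on $[0,\infty)$ with derivative in $L^2$. On it define
$$q_+(f)=\int|f'|^2+(V_+-\kappa^2)|f|^2,\qquad q_-(g)=\int|g'|^2+(V_--1)|g|^2 .$$

**Lemma 3.** *There is $x_0>0$ such that $q_+(f)\ge0$ whenever $f(x_0)=0$. Also, $q_-(g)\ge0$ whenever $g(0)=0$.*

*Proof.* On an interval where a function $\rho$ does not vanish, Jacobi's identity reads
$$\int|f'|^2+W|f|^2=\int\rho^2\left|(f/\rho)'\right|^2+\int\frac{-\rho''+W\rho}{\rho}|f|^2+\left[\frac{\rho'}{\rho}|f|^2\right].$$
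For $q_-$, take $\rho=s$. It satisfies $(L_--1)s=\delta ys\ge0$, and the boundary terms vanish.

For $q_+$, let $y_0$ be the positive root of $3y_0^2-5\delta y_0-2\kappa^2$. This quadratic equals $-2Y/3$ at $2Y/3$ and equals $Y$ at $Y$. Therefore $2Y/3<y_0<Y$. Define $x_0$ by $y(x_0)=y_0$, and put $\tau=y/y_0<3/2$ and $\rho=1-\tau^2$. By (3),
$$\frac{(L_+-\kappa^2)\rho}{\rho}=\frac{2\delta y\,(3-2\tau)}{1+\tau}>0 .$$
Apply the identity on $(0,x_0)$ and on $(x_0,\infty)$. The boundary terms vanish because $\rho'(0)=0$, $f(x_0)=0$ and $\rho'$ decays. ∎

By Lemma 3 and (6), each of $L_\pm$ has exactly one negative eigenvalue on even functions, and both are invertible there. On odd functions, $L_-\ge1$, and $L_+\ge0$ because $p>0$.

We use the index formula of Lin and Zeng [10]. Suppose that $\mathcal L$ has $n(\mathcal L)<\infty$ negative directions and a finite-dimensional kernel, and is uniformly positive on a complement of these. Then
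$$k_r+2k_c+2k_i^{\le0}+k_0^{\le0}=n(\mathcal L).\tag{7}$$
Here $k_r$ and $k_c$ are the total algebraic multiplicities of the eigenvalues of $\mathcal J\mathcal L$ on the positive real axis and in the open first quadrant. The number $k_i^{\le0}$ counts nonpositive directions of the energy on the generalized eigenspaces of eigenvalues $i\omega$ with $\omega>0$, embedded or not. The number $k_0^{\le0}$ does the same on the generalized kernel modulo $\ker\mathcal L$.

On odd functions $n(\mathcal L)=0$, so there is no odd instability. On even functions $n(\mathcal L)=2$ and $k_0^{\le0}=0$.

**Lemma 4.** *There is no nonzero real eigenvalue. Hence, on even functions,*
$$k_c+k_i^{\le0}=1.\tag{8}$$

*Proof.* A real eigenvalue $\lambda\ne0$ gives an even $f\neq0$ in the kernel of $B=L_++\lambda^2L_-^{-1}$.

By (6), $f_*$ is a negative vector for the form of $L_+$, and $L_-y$ is a negative vector for the form of $L_-^{-1}$. In each case, the orthogonal complement with respect to the form is $y^\perp$. Each form has only one negative direction, so $B$ is positive on $y^\perp\setminus\{0\}$.

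On the other hand, (4) gives
$$\langle Bs',s'\rangle=-6\int y^2s^2-\frac{\lambda^2}{\delta}\langle y,s'\rangle<0 .$$
So $B\le0$ on the plane spanned by $f$ and $s'$. This plane meets $y^\perp$ nontrivially, which is a contradiction. ∎

## 4. Imaginary eigenvalues

For $\omega>0$, the vector $(f,-ig)$ is an eigenvector with eigenvalue $i\omega$ exactly when
$$L_+f=\omega g,\qquad L_-g=\omega f.\tag{9}$$
We may take $f$ and $g$ real. The energy is then $2\omega\langle f,g\rangle$.

### 4.1. The case $\omega\ge\kappa$

**Proposition 5.** *For every $\delta\in(0,1)$ and $\omega\ge\kappa$, Eq. (9) has no nonzero solution in $L^2(\mathbb R)$.*

*Proof.* Suppose that $(f,g)$ is such a solution, either even or odd.

*Step 1: positivity, following [7].* The limiting system at infinity has exponents $\pm\nu$, where $(\kappa^2-\nu^2)(1-\nu^2)=\omega^2$. One root satisfies $\nu^2>1$, and the other is nonpositive. The potentials converge exponentially. By standard asymptotic integration, the solution is therefore a multiple of the one that behaves like
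$$e^{-\nu x}\left(1,\frac{\kappa^2-\nu^2}{\omega}\right),\qquad \nu>1 .$$
We may thus assume that $f$ and $G=-g$ are positive for large $x$.

Suppose that $fG$ has a largest zero $x_1\ge0$. If $f(x_1)=0$, Green's formula and $L_+p=0$ give
$$0>-\omega\int_{x_1}^\infty Gp=\int_{x_1}^\infty p\,L_+f=f'(x_1)p(x_1)\ge0 .$$
If $G(x_1)=0$, then similarly
$$0>-\omega\int_{x_1}^\infty fp=G'(x_1)p(x_1)+\int_{x_1}^\infty(2y-\delta)^2Gp\ge0 .$$
Both are impossible. Hence $f,G>0$ on $[0,\infty)$, and the solution is even.

*Step 2: moments.* Put $I_n=\int fy^n$, $G_n=\int Gy^n$ and $w=\omega^2$, and normalize $I_0=1$. These integrals converge for $n\ge-1$ because $\nu>\kappa$.

Test $L_+f=-\omega G$ against $s'$, $1$ and $y^{-1}$. Test $L_-G=-\omega f$ against $y$ and $1$. By (4),
$$\omega\langle G,s'\rangle=3I_2,\qquad \omega G_0=6(I_2-\delta I_1)-\kappa^2,\qquad \omega G_{-1}=6I_1-5\delta,$$
$$\omega I_1=\delta\langle G,s'\rangle,\qquad \omega=2\langle G,s'\rangle-G_0 .$$
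Solving these five equations gives
$$I_1=\frac{w-\kappa^2}{6\delta},\qquad I_2=\frac{wI_1}{3\delta},\qquad \omega G_0=\frac{w(w-1-2\delta^2)}{3\delta^2},\qquad \omega G_{-1}=\frac{w-1-4\delta^2}{\delta}.$$

*Step 3: contradiction.* Since $f,G>0$ and $y<Y$ for $x>0$, we have $I_2<YI_1$ and $G_0<YG_{-1}$. With $T=3\delta Y$, these inequalities become
$$w<T,\qquad 2\delta^2T<(T-w)(w-1-2\delta^2).$$
Both factors on the right are therefore positive. Their sum is $S=\delta^2+3\delta-1$, so
$$S>0,\qquad S^2>8\delta^2T=24\delta^3(1+\delta)>48\delta^4 .$$
But $3\delta-1\le9\delta^2/4$, so $S\le13\delta^2/4$ and $S^2<11\delta^4$. ∎

### 4.2. The case $\omega<\kappa$

Solutions of (9) form the kernel of the self-adjoint operator
$$H(\omega)=\begin{pmatrix}L_+&-\omega\\-\omega&L_-\end{pmatrix}.$$
Its essential spectrum is positive for $0\le\omega<\kappa$. By Lemma 3, it is uniformly positive on the pairs with $f(x_0)=g(0)=0$.

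On odd pairs this is a single constraint. For $\omega>0$, the form is negative on $(p,\varepsilon p)$ with $\varepsilon>0$ small. Hence there is no odd eigenvalue $i\omega$ with $0<\omega<\kappa$.

On even pairs, let $\mu_1\le\mu_2\le\mu_3$ be the first min–max values of $H(\omega)$. Then $\mu_1<0<\mu_3$ for $\omega<\kappa$. So $i\omega$ is an eigenvalue exactly when $\mu_2(\omega)=0$. At such a point $\mu_2$ is a simple isolated eigenvalue of $H(\omega)$, and it is analytic in $(\omega,\delta)$. For a normalized eigenvector,
$$\partial_\omega\mu_2=-2\langle f,g\rangle.\tag{10}$$
We define the continuous function
$$m(\delta)=\max_{0\le\omega\le\kappa}\mu_2(\omega).$$

**Lemma 6.**

1. *Suppose that $f,g$ are real and even, that $\langle L_+f,f\rangle<0$ and $\langle L_-g,g\rangle<0$, and that $\omega^2\langle f,g\rangle^2<\langle L_+f,f\rangle\langle L_-g,g\rangle$. Then $\mu_2(\omega)<0$.*
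2. *If $\omega^2<\pi\delta+4\delta^2$, then $\mu_2(\omega)<0$.*
3. *For every $\delta$, $\mu_2(\kappa)<0$.*

*Proof.* In part 1, the form of $H(\omega)$ is negative definite on the span of $(f,0)$ and $(0,g)$.

For part 2, take $f=f_*$ and $g=y$. By (6), the condition in part 1 becomes $\omega^2<2\delta(\Theta+\delta\kappa)/\kappa$. The right-hand side is at least $\pi\delta+4\delta^2$.

For part 3, consider the bounded vector $v=(\kappa^{-1}L_-1,\,1)$. By (4), $H(\kappa)v=(6\delta y/\kappa,\,0)$. Hence
$$\langle H(\kappa)v,v\rangle=-\frac{6\delta^2}{\kappa}<0,\qquad \langle H(\kappa)v,(0,y)\rangle=0 .$$
For a smooth cutoff $\zeta_R(x)=\zeta(x/R)$, equal to $1$ near the origin,
$$\langle H(\kappa)\zeta_Rv,\zeta_Rv\rangle=\int\zeta_R^2\,v\cdot H(\kappa)v+\int\zeta_R'^2|v|^2 .$$
The last integral is $O(1/R)$. So for large $R$, the form is negative definite on the span of $\zeta_Rv$ and $(0,y)$. ∎

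**Proposition 7.** *If $m(\delta)<0$, the nonzero point spectrum is one simple complex quadruplet. If $m(\delta)\ge0$, the soliton is spectrally stable. In that case $\mu_2$ has exactly one zero when $m=0$, and exactly two when $m>0$.*

*Proof.* If $m<0$, the preceding discussion and Proposition 5 exclude all nonzero imaginary eigenvalues. Then (8) gives $k_c=1$.

Let $m\ge0$. By Lemma 6, $\mu_2$ is negative at both ends of $[0,\kappa]$. Its first zero has $\partial_\omega\mu_2\ge0$, so its energy is nonpositive by (10). By (8), $k_c=0$ and every other zero has $\partial_\omega\mu_2<0$.

If $m=0$, every zero is a maximum, so there is only one. If $m>0$, there is a second zero. There is no third, because between two zeros of negative slope lies one of nonnegative slope. ∎

## 5. Threshold external drive: Analysis

### 5.1. The direction of a collision

**Proposition 8.** *If $\mu_2=\partial_\omega\mu_2=0$ at some $\omega\in(0,\kappa)$, then $\partial_\delta\mu_2<0$ there.*

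*Proof.* Let $(f,g)$ be the eigenvector. By (9) and (10),
$$\langle f,g\rangle=\langle L_+f,f\rangle=\langle L_-g,g\rangle=0.\tag{11}$$
Lemma 6 gives $\pi\delta+4\delta^2\le\omega^2<1-\delta^2$, so $\delta<1/4$.

*Step 1: the derivative.* Put $\xi=\kappa x$ and $z=1/(\cosh\xi-\delta)$, so that $\partial_\delta z=z^2$ at fixed $\xi$. The potentials of $\kappa^{-2}L_\pm$ are
$$1+6\delta z-6\kappa^2z^2\qquad\text{and}\qquad\kappa^{-2}+2\delta z-2\kappa^2z^2 .$$
Their $\delta$-derivatives are $6y''/\kappa^4$ and $2(y''+\delta)/\kappa^4$, where primes still denote $x$-derivatives. The rescaling of $\omega$ and $\mu_2$ contributes nothing, because $\mu_2=\partial_\omega\mu_2=0$. Thus $\partial_\delta\mu_2$ is a positive multiple of
$$D=\int3y''f^2+(y''+\delta)g^2 .$$

Multiply the two equations (9) by $xf'$ and $xg'$ respectively, add, and integrate. Using (11), we obtain
$$\int(2V_++xV_+')f^2+(2V_-+xV_-')g^2=0 .$$
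Set $\sigma=7Y/24$ and $P=\sigma(2V_++xV_+')-3y''$. Since $3V_-=V_++2+\delta^2$,
$$-3D=\int P\,(3f^2+g^2)+\left[2\sigma(2+\delta^2)-3\delta\right]\|g\|^2.\tag{12}$$

*Step 2: comparison of $f$ and $g$.* Take $n=1+\delta/5$ in (3) and minimize the resulting quadratic in $y$. Since $\delta<1/4$,
$$\frac{L_-y^n}{y^n}\ge-\frac{2\delta}5+\frac{24\delta^2}{25}-\frac{5\delta}{12}\left(1+\delta+\frac{2\delta^2}{25}\right)^2\ge-\frac{49\delta}{60}.$$
The last step uses $(1+1.02\delta)^2\le1+2.304\delta$. As $y^n>0$, it follows that $L_-\ge-\theta$ with $\theta=49\delta/60$.

Put $M_k=\langle L_-^kg,g\rangle$ and $K=(2+\delta)^2$. By (4), (9) and (11),
$$M_1=0,\qquad M_2=\omega^2\|f\|^2,\qquad M_3=\omega^2\int(2y-\delta)^2f^2\le KM_2 .$$
Now expand $\langle(L_-+\theta)(L_--K-\theta)^2g,g\rangle\ge0$. This gives $M_2\le\theta(K+\theta)M_0$. Therefore
$$\frac{\|f\|^2}{\|g\|^2}\le\frac{49}{60}\cdot\frac{4+5\delta+\delta^2}{\pi+4\delta}\le\frac{49}{60}\cdot\frac{13}{10},\qquad 3\|f\|^2+\|g\|^2\le4.2\,\|g\|^2.\tag{13}$$

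*Step 3: a pointwise bound.* We claim that
$$P\ge-Y^2(0.18-0.31\delta).\tag{14}$$
Note that $xV_+'=6(2y-\delta)\,xys$.

Suppose first that $y\le\delta/2$. Then $V_+\ge\kappa^2$ and $3y''\le7y/2$. Also $xys\le xy\le1$, because $\cosh\xi-\delta\ge\xi$. Hence
$$P\ge\sigma(2\kappa^2-6\delta)+\left(12\sigma-\tfrac72\right)y\ge0 .$$

Suppose now that $y\ge\delta/2$, and put $\eta=y/Y$. The inequality $\xi\ge2\tanh(\xi/2)$ gives
$$xs=\frac{\xi\sinh\xi}{\cosh\xi-\delta}\ge\frac{2(\cosh\xi-1)}{\cosh\xi-\delta}=2(1-\eta).$$
Substitution yields $P\ge Y^2R(\eta,\delta)$, where
$$R=(1-\delta)\left(\tfrac7{12}-3\eta\right)+\left(\tfrac72-2\delta\right)\eta^2-(1+\delta)\eta^3 .$$
On $0\le\eta\le1$, the cubic $R(\eta,0)$ has its minimum at $\eta=(7-\sqrt{13})/6$, and the minimum exceeds $-0.18$. The cubic $R(\eta,1/4)$ has its minimum at $\eta=3/5$, with value $-0.1025$. Since $R$ is affine in $\delta$, the claim follows.

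*Step 4: conclusion.* Combining (12)–(14),
$$\frac{-3D}{\|g\|^2}\ge\frac7{12}(1+\delta)(2+\delta^2)-3\delta-4.2(1+\delta)^2(0.18-0.31\delta)\ge0.41-2.05\delta+2.4\delta^2 .$$
The last quadratic decreases on $[0,1/4]$ and equals $0.0475$ at $\delta=1/4$. Hence $D<0$. ∎

### 5.2. Bounds on the threshold

The decimals in this subsection are evaluations of the closed forms (3) and (5).

| $\delta$ | $J_1$ | $J_2$ | $J_3$ | $J_4$ | $J_5$ | $J_6$ |
|---|---|---|---|---|---|---|
| $1/8$ | 1.696124 | 1.204172 | 1.060593 | 1.011195 | 1.004215 | 1.022264 |
| $0.17$ | 1.741626 | 1.281520 | 1.172434 | 1.161846 | 1.199562 | not needed |

**Lemma 9.** *We have $m(0.17)<0<m(1/8)$.*

*Proof.* For $\delta=0.17$, take $f=y^{3/2}-\frac34y^{1/2}$ and $g=y^{1/2}+0.13\,y^{3/2}$. To five decimals,
$$\langle L_+f,f\rangle=-0.00367,\qquad \langle L_-g,g\rangle=-0.00371,\qquad \langle f,g\rangle=0.00277 .$$
Part 1 of Lemma 6 then applies for every $\omega\le\kappa$, so $m<0$.

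Now let $\delta=1/8$, and suppose that $m\le0$. Then there are nonzero even functions $f,g$, possibly complex, that satisfy (11). For $m=0$ this follows from (10). For $m<0$, take an eigenvector $(f,g)$ of the quadruplet. Both $\lambda\langle g,f\rangle$ and $\lambda\langle f,g\rangle$ are real, while $\lambda^2$ is not. This forces (11).

We use a lower bound of Lehmann type [11]. Set
$$\phi_+=y^2-\tfrac14y-\tfrac38,\qquad b_+=(\kappa^2-L_+)\phi_+=\tfrac9{256}y+\tfrac{57}{32}y^2-\tfrac12y^3,$$
$$\phi_-=y+\tfrac25,\qquad b_-=(1-L_-)\phi_-=\tfrac{283}{320}y+\tfrac{37}{40}y^2 .$$
Put $\beta_\pm=\langle b_\pm,\phi_\pm\rangle=-q_\pm(\phi_\pm)$. The table gives
$$\beta_+=0.35204,\quad\|b_+\|^2=1.77395,\quad\beta_-=3.09154,\quad\|b_-\|^2=3.54224,\quad\langle b_+,b_-\rangle=2.49719 .$$

By Lemma 3, each $q_\pm$ has at most one negative direction in $\mathcal X$. It is therefore nonnegative on the $q_\pm$-orthogonal complement of $\phi_\pm$. This means that $q_\pm(v)\ge-|\langle b_\pm,v\rangle|^2/\beta_\pm$ for all $v\in\mathcal X$. By (11), $q_+(f)=-\kappa^2\|f\|^2$ and $q_-(g)=-\|g\|^2$.

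Let $\angle(u,v)=\arccos\big(|\langle u,v\rangle|/(\|u\|\|v\|)\big)$, which satisfies the triangle inequality. We obtain
$$\angle(f,b_+)\le\arccos\frac{\kappa\sqrt{\beta_+}}{\|b_+\|}<1.114,\qquad \angle(g,b_-)\le\arccos\frac{\sqrt{\beta_-}}{\|b_-\|}<0.366,$$
and also $\angle(b_+,b_-)<0.088$. Hence $\angle(f,g)<1.568<\pi/2$. This contradicts $\langle f,g\rangle=0$. ∎

### 5.3. Proof of Theorem 1

Suppose that $m(\delta_0)=0$. By Proposition 7, $\mu_2(\cdot,\delta_0)$ has a single zero, which is an interior maximum. Near that point $\partial_\delta\mu_2<0$ by Proposition 8. Away from it, $\mu_2$ is bounded above by a negative constant. Hence $m>0$ just to the left of $\delta_0$, and $m<0$ just to the right.

A continuous function with this property has at most one zero. By Lemma 9, $m$ has exactly one zero $\delta_c$, and $1/8<\delta_c<0.17$. The corresponding drive satisfies $0.0617<\hat F_c<0.0832$. Proposition 7 now gives the number and location of the eigenvalues in all three cases.

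It remains to examine multiple zeros. Let $\mu_2(\cdot,\delta_0)$ vanish to order $k\ge2$ at $\omega_0$, so that $\delta_0\le\delta_c$. The simple eigenvalue $\mu_2$ continues analytically to complex $\omega$. By Proposition 8, its zero set near $(\omega_0,\delta_0)$ has the form
$$\delta-\delta_0=a(\omega-\omega_0)^k\big(1+O(\omega-\omega_0)\big),\qquad a\in\mathbb R\setminus\{0\}.$$
Nonreal roots $\omega$ give spectral instability. They occur on one side of $\delta_0$ if $k=2$, and on both sides if $k\ge3$. Since every $\delta\le\delta_c$ is stable, we must have $\delta_0=\delta_c$ and $k=2$. This proves the square-root law.

It also shows that, for $\delta<\delta_c$, the two zeros of $\mu_2$ have nonzero slopes. By (10), their energies are negative and positive respectively. Nonzero energy excludes a Jordan chain, so both eigenvalues are simple.

For nonlinear instability we use the theorem of Shatah and Strauss [12]. Suppose that $\mathcal A$ generates a $C_0$-semigroup on a Banach space and has spectrum in the open right half-plane. If $\mathcal N$ is continuous and $\|\mathcal N(v)\|=O(\|v\|^2)$, then the zero solution of $\dot v=\mathcal Av+\mathcal N(v)$ is unstable.

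We apply this to even perturbations in the algebra $H^1(\mathbb R)$. An even function close to $\hat u_-(\cdot-x_*)$ is equally close to $\hat u_-(\cdot+x_*)$, which forces $x_*$ to be small. The instability therefore also holds modulo translations. ∎

## 6. Persistence in the damped lattice model

We now prove Theorem 2, working on the whole line in the variables of (2).

**Existence.** Put $h=\sqrt\Omega$, and let $x_n=nh$ or $x_n=(n+\frac12)h$. Let $\Pi_h\phi$ be the measure with mass $h\phi(x_n)$ at each $x_n$. Estimating the Riemann sum of a product gives $\|\Pi_h\phi-\phi\|_{H^{-1}}\le2h\|\phi\|_{H^1}$.

Define $k_h>0$ by $2\cosh(k_hh)=2+h^2$, and set
$$\mathcal G_h=\frac{k_hh}{\sinh k_hh}\,(k_h^2-\partial_x^2)^{-1}\Pi_h,\qquad \mathcal G_0=(1-\partial_x^2)^{-1}.$$
Then $\mathcal G_h\to\mathcal G_0$ in operator norm on $H^1$. The jump conditions at the points $x_n$ show that the samples of $\phi=\mathcal G_hr$ satisfy
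$$\phi_n-h^{-2}(\phi_{n+1}-2\phi_n+\phi_{n-1})=r(x_n).$$

Let $N(u)=2|u|^2u-i\hat\Gamma u$. The background of $\hat u_-$ is a nondegenerate uniform solution, so it continues to a uniform solution $U$ for small $\hat\Gamma$. We obtain solitons $u=U+\phi$ by solving
$$\phi=\mathcal G_h\big[N(U+\phi)-N(U)\big]$$
in even $H^1$. At $h=\hat\Gamma=0$ the linearization is invertible, because $L_\pm$ are invertible on even functions. The implicit function theorem gives solutions that converge to $\hat u_-$ as $(h,\hat\Gamma)\to0$.

**Part 1.** In real and imaginary components, the eigenvalue problem is $\mathcal T(\lambda)v=0$, where
$$\mathcal T(\lambda)=I-\mathcal G_h\big[N'(u)-\lambda\mathcal J\big].$$
For $h>0$, a null vector is determined by its samples, which form an $\ell^2$ eigenvector of the lattice problem.

The family $\mathcal T$ is analytic in $\lambda$. It converges in norm as $(h,\hat\Gamma)\to0$, uniformly for bounded $\lambda$. By Theorem 1, the limit is Fredholm near $c^2\lambda_0$ and has an isolated simple characteristic value there. The operator Rouché theorem [13] states that the total multiplicity inside a small circle is preserved under such perturbations. This gives the required eigenvalue. Nonlinear instability follows from [12], applied in $H^1$ or $\ell^2$.

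**Part 2.** For $h=0$, the linearization is $\mathcal J\mathcal L_{\hat\Gamma}-\hat\Gamma$. Here $\mathcal L_{\hat\Gamma}$ is self-adjoint, and it is a small bounded perturbation of the rescaled operator $\mathcal L$. It is positive definite at the background, so the essential spectrum of $\mathcal J\mathcal L_{\hat\Gamma}$ is imaginary.

On even functions, $n(\mathcal L_{\hat\Gamma})=2$. The simple isolated eigenvalue of negative energy from Theorem 1 persists, and it stays imaginary by the symmetry $\lambda\mapsto-\bar\lambda$. It exhausts the count (7).

On odd functions, $n(\mathcal L_{\hat\Gamma})\le1$. Translation invariance gives $\mathcal J\mathcal L_{\hat\Gamma}u'=\hat\Gamma u'$, and this eigenvalue exhausts (7).

Thus the only spectrum of $\mathcal J\mathcal L_{\hat\Gamma}$ off the imaginary axis is the simple pair $\pm\hat\Gamma$. Shifting by $-\hat\Gamma$ completes the proof. ∎

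The value $\hat F=0.27$ used in [2] lies in the unstable range. The quadruplet computed there is therefore genuine, is the only one, and exists throughout $(\hat F_c,\hat F_*)$. The results also mark the limit of that explanation. For $\hat F\le\hat F_c$, the soliton $\hat u_-$ has no exponentially growing mode. Breathing observed past the lower edge threshold in that range cannot be attributed to its spectral instability.

Several questions remain. We have not described the motion that follows the instability, and we do not claim nonlinear stability of the undamped soliton below $\hat F_c$. It would also be of interest to follow the threshold to finite damping and to lattices far from the continuum limit.
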